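# Free Lévy Covariances at Finite Size and their Largest Eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Coulomb gas of a free Lévy covariance matrix at finite size $N$, for every Lévy index $0<\alpha<2$ and every Dyson index $\beta>0$. We prove that the algebraic equation for the resolvent counts the eigenvalues with an error $O(\ln^2N)$, uniformly over the unbounded spectrum. The largest eigenvalues, divided by $N^{2/\alpha}$, converge to a universal non-Poissonian process, with an error $N^{-p}$ for any $p<\min(1,1/\alpha)$. We find both tails of the limiting law of the top eigenvalue. The results include real covariances at the index $\alpha=3/2$ proposed for the SP500 market.

**1.** Free random variables give access to the spectra of large matrices with infinite variance [1]. Burda, Jurkiewicz, Nowak, Papp and Zahed [2] applied them to the covariance of a $T\times N$ free Lévy matrix. They obtained a closed equation for the resolvent at $N=\infty$, and a fit to SP500 data gave $\alpha=3/2$. They anticipated corrections of order $1/N^p$, but did not determine them. The limiting density was studied further in [3].

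The density does not fix the law of the largest eigenvalues, which matter most for risk. That law depends on the matrix realization [4,5]. The realization put forward in [2,6] is the Coulomb gas. It was argued in [6] that its tail has a microscopic limit labeled by a continuous index, and the study of this limit was left open.

To our knowledge, such limits have been established only when inverting the spectrum leads to a classical weight. This happens for the Cauchy and Lévy–Smirnov ensembles [6,7]. The latter is equivalent to the Bessel hard edge, which is understood for general $\beta$ [8] and corresponds here to $\alpha=1$. It also happens for Freud weights at $\beta=2$ [9,10], which correspond to $\alpha<1$. None of these results reaches the range $1<\alpha<2$. The standard rigidity estimates for log-gases [11] assume a regular confining potential, and do not apply either.

In this letter we bound the finite size corrections, construct the tail limit and prove its universality, for all $\alpha$ and $\beta$.

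In section 2 we define the ensemble and state the results. In section 3 we control the counting function by the maximum principle. In section 4 we compare two gases by a monotonicity argument, which yields the limit. In section 5 we analyze the top eigenvalue. In section 6 we discuss the financial case and related ensembles. Section 7 contains our conclusions.

**2.** Set $\theta=\alpha/2$ and $m=T/N\ge1$, and take the Lévy range equal to one. Let $W(z)=\int d\mu(\lambda)/(z-\lambda)$ be the resolvent of the covariance. In terms of $v=1-zW(z)$, the equation of [2] reads
$$-z\,v^{1/\theta}=(1-v)(m-v). \tag{1}$$
It says that $\mu$ has the $S$ transform $(-w)^{1/\theta-1}/(w+m)$. Thus $\mu$ is the free product of a Marchenko–Pastur law and the positive free $\theta$-stable law [1].

We will work with a larger class of laws. Call a probability measure $\mu$ on $(0,\infty)$ *admissible* if its distribution function is Hölder continuous and, for large $\lambda$,
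$$\mu([\lambda,\infty))=c_0\lambda^{-\theta}(1+e(\lambda)),\qquad (\lambda\partial_\lambda)^ke(\lambda)=O(\lambda^{-\delta}),\quad 0\le k\le3, \tag{2}$$
with some $c_0,\delta>0$.

The solution of (1) is admissible. To see this, note that $v=\int\lambda\,d\mu/(\lambda-z)$ maps the upper half-plane to itself. With $\phi=\arg v\in(0,\pi)$, continuation from $z<0$ gives
$$\arg(-z)=\arg(1-v)+\arg(m-v)-\phi/\theta .$$
For large $|v|$ the right side is $-2\pi+(2-1/\theta)\phi+o(1)<-\pi$, which is impossible. So $v$ is bounded, and $\mu$ has a density $\rho$ with $\lambda\rho(\lambda)$ bounded. Near the origin, (1) gives $\mu([0,a])\le2(1-v(-a))\le2\sqrt a$. These two bounds imply Hölder continuity. By the implicit function theorem, $v$ is for large $|z|$ a convergent power series in $(-z)^{-\theta}$, starting with $m^\theta(-z)^{-\theta}$. Its discontinuity gives (2) with
$$c_0=m^\theta\,\frac{\sin\pi\theta}{\pi\theta},\qquad\delta=\theta. \tag{3}$$

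The prescription $V'=2\,{\rm Re}\,W$ of [2,6] assigns to $\mu$ the potential $V(\lambda)=2\int\ln|\lambda-\lambda'|\,d\mu(\lambda')$. We consider the eigenvalue density proportional to
$$\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^N\lambda_i^{\beta/2-1}e^{-\beta NV(\lambda_i)/2-Q(\lambda_i)},\qquad\lambda_i>0. \tag{4}$$
Here $\beta$ is the Dyson index, not the Lévy asymmetry. The measurable function $Q$ takes values in $[0,\infty]$ and may depend on $N$. It vanishes on a fixed finite union $\Sigma$ of closed intervals of positive length containing the support of $\mu$. It expresses the freedom to raise the potential outside the spectrum.

For $\beta=2$ and $Q=0$, (4) is the gas of [2] applied to the covariance. For $\beta=1,2,4$ it is the spectrum of ${\bf C}=M^\dagger M$, where $M$ is a real, complex or quaternion $T\times N$ matrix with the invariant measure
$$(\det{\bf C})^{-\beta(T-N)/2}\,e^{-{\rm Tr}\,(\beta NV({\bf C})/2+Q({\bf C}))}\,dM .$$

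Order the eigenvalues as $\lambda_1>\dots>\lambda_N$, and define
$$\xi^N_j=N\mu([\lambda_j,\infty)),\qquad\Delta=\sup_\lambda\big|\#\{j:\lambda_j\ge\lambda\}-N\mu([\lambda,\infty))\big| .$$
Note that $|\xi_j^N-j|\le\Delta$. A set $A\subset(0,\infty)^k$ is *increasing* if $a\in A$ and $a'\ge a$ componentwise imply $a'\in A$. Positive constants $C,c$ may change from line to line, and never depend on $N$ or $Q$. We prove the following for every $0<\alpha<2$, every $\beta>0$ and every admissible $\mu$.

**(i)** *For $N\ge2$ and $L\ge\ln N$,*
$$\mathbb P(\Delta>CL^2)\le e^{-L}. \tag{5}$$

Integration by parts bounds the error of the empirical resolvent:
$$\Big|\frac1N\sum_j\frac1{z-\lambda_j}-W(z)\Big|\le\frac{\pi\Delta}{N\,{\rm dist}(z,[0,\infty))}.$$
The corrections to the solution of (1) are therefore at most of order $\ln^2N/N$.

**(ii)** *There is a random sequence $0<\xi^\infty_1\le\xi^\infty_2\le\dots$, whose law depends only on $\alpha$ and $\beta$, with the following property. Let $0<p<\min(1,1/\alpha,\delta/\theta)$ and $\epsilon=N^{-p}$. There is $c>0$ such that, for large $N$, all $k\le cN$ and all increasing Borel sets $A\subset(0,\infty)^k$, the vectors of the first $k$ terms satisfy*
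$$\mathbb P(\xi^N\in A)\le e^{\epsilon}\,\mathbb P(e^\epsilon\xi^\infty\in A)+e^{-N^c}. \tag{6}$$
*The same holds with $\xi^N$ and $\xi^\infty$ exchanged. In particular, jointly in distribution,*
$$\lambda_j/(c_0N)^{2/\alpha}\ \longrightarrow\ \Lambda_j=(\xi_j^\infty)^{-2/\alpha}.$$
*Moreover, for each $a>0$ there is $C$ such that, for $2\le k\le N\le\infty$,*
$$\mathbb P(|\xi^N_k-k|>C\ln^2k)\le Ck^{-a}. \tag{7}$$

A Poisson process would have fluctuations of order $\sqrt k$ in (7).

**(iii)** *There is a constant $0<K_{\alpha\beta}<\infty$ such that*
$$\mathbb P(\Lambda_1>t)\sim K_{\alpha\beta}\,t^{-\beta/2},\qquad t\to\infty. \tag{8}$$
*With ${\rm B}$ the Euler beta function,*
$$\ln\mathbb P(\Lambda_1<t)=-\frac{\alpha\beta}8\,{\rm B}\Big(\frac\alpha2,\frac12\Big)^2t^{-\alpha}+O(t^{-\alpha/2}\ln^2t),\qquad t\to0. \tag{9}$$

**3.** We start with (i). We show that the characteristic polynomial has a nearly maximal derivative at each of its zeros. That this forces a small discrepancy is an idea of Blatt and Totik [12]. Related one-particle estimates have been used for planar gases [13].

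Put $y=1/(1+\lambda)$ and let $n$ be the image of $N\mu$. Collecting the powers of $y_i$ turns (4) into
$$\prod_{i<j}|y_i-y_j|^\beta\prod_ie^{-\beta U(y_i)-Q(y_i)}\,d\omega(y_i),\qquad U(z)=\int\ln|z-y|\,dn(y), \tag{10}$$
where $\omega$ is the probability measure proportional to $[y(1-y)]^{\beta/2-1}dy$ on $[0,1]$. These are $N$ unit charges, here unordered, in a neutralizing background $n$.

We use only two properties, valid for some fixed $H\ge1$:

(a) $n(I)\le N^H|I|^{1/H}$ for every interval $I$.

(b) $Q$ vanishes on a closed set $S\subset[0,1]$ which contains ${\rm supp}\,n$ and is a union of intervals of length at least $N^{-H}$.

The constants in this section depend only on $\beta$ and $H$. This uniformity will be needed in section 5.

From (a) and $\ln(1+x)\le2Hx^{1/(2H)}$ we get $|U(z)-U(z')|\le CN^H|z-z'|^{1/(2H)}$. So we can fix $r=N^{-C}\le N^{-H}$ such that $U$ varies by at most $1$ over distances $r$, and $n(I)\le1$ when $|I|\le2r$.

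Let $P$ be a polynomial, and suppose that $f=|P|e^{-U}$ is at most $f_*$ on the circle $|z-z_0|=r$. Then $|P|\le f_*e^{U(z_0)+1}$ in the disc. The Schwarz lemma, applied to $P-P(z_0)$, gives
$$f(z)\ge\frac{f(z_0)}{2e}\qquad{\rm for}\quad|z-z_0|\le\frac{r\,f(z_0)}{4e\,f_*}. \tag{11}$$

Define
$$u(z)=\sum_i\ln|z-y_i|-U(z),\qquad u_j(z)=u(z)-\ln|z-y_j| .$$
By neutrality $u$ is harmonic at infinity. It is subharmonic off ${\rm supp}\,n$, so its maximum $u_*$ is attained in $S$. By (11), $u\ge u_*-2$ on an interval in $S$ of length $r/(4e)$. Since $u_j\ge u$ on $[0,1]$, every configuration satisfies
$$Z_j\equiv\int e^{\beta u_j-Q}d\omega\ge N^{-C}e^{\beta u_*}.$$

Neither $u_j$ nor $Z_j$ depends on $y_j$. Given the other charges, $y_j$ has the law $Z_j^{-1}e^{\beta u_j-Q}d\omega$. The event $e^{\beta u_j(y_j)}\le Z_je^{-L}/N$ therefore has probability at most $e^{-L}/N$. So with probability at least $1-e^{-L}$,
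$$u_j(y_j)\ge u_*-CL\qquad\text{for all }j. \tag{12}$$

Assume (12). On the circle $|z-y_j|=r$ we have $e^{u_j}\le e^{u_*}/r$. By (11) there is a radius $\eta=e^{-CL}\le r/N$ such that $u=u_j+\ln\eta\ge u_*-C'L$ on every circle $|z-y_j|=\eta$. Outside these circles $u$ is superharmonic, including at infinity. The minimum principle gives $u_*-C'L\le u\le u_*$ there. The gradient estimate for harmonic functions then yields
$$|\nabla u(y+is)|\le CL/s,\qquad y\in\mathbb R,\quad s\ge2\eta. \tag{13}$$

Let $\mathcal N(y)$ count the charges in $[0,y]$, and write $n(y)=n([0,y])$. For either of these functions $F$, define its Poisson smoothing
$$F_s(y)=\int\Big(\frac12+\frac1\pi\arctan\frac{y-y'}s\Big)dF(y') .$$
Then $-\pi(\mathcal N_s-n_s)$ is a harmonic conjugate of $u(y+is)$. At $s=N$ we have $|\mathcal N_s-n_s|\le1$, since the integrand varies by less than $1/N$ on $[0,1]$. Integrating (13) from $s=N$ down to $s=2\eta$ gives $|\mathcal N_{2\eta}-n_{2\eta}|\le CL^2$.

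Because $\eta\le r/N$, we have $F_{2\eta}(y-r)-1\le F(y)\le F_{2\eta}(y+r)+1$. Thus
$$\mathcal N(y)\le n(y+2r)+CL^2+2\le n(y)+CL^2+3,$$
and similarly from below. This proves (5).

We record a by-product. The maximum of $u_j$ is also attained in $S$. Applying (11) there gives $\int_Se^{\beta u_j}d\omega\ge N^{-C}\max e^{\beta u_j}\geq N^{-C}Z_j$, that is
$$\mathbb P(y_j\in S\mid\text{the other charges})\ge N^{-C}. \tag{14}$$

**4.** We turn to (ii). Consider two gases, labeled $b=0,1$, with the same $\alpha$ and $\beta$. They have sizes $N_b\in[N,2N]$ and admissible laws $\mu_b$, and $\delta$ is the smaller of their two exponents. We will show that gas 1, displaced slightly, dominates gas 0.

The tool is the Holley–Preston inequality [14]. Write $\wedge$ and $\vee$ for the componentwise minimum and maximum. If two probability densities on $\mathbb R^K$ satisfy
$$f(a\wedge a')\,\tilde f(a\vee a')\ge f(a)\,\tilde f(a')\qquad\text{for all }a,a', \tag{15}$$
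then $\int_Af\le\int_A\tilde f$ for every increasing Borel set $A$. We combine it with conditioning on distant eigenvalues, as in [11], and with a change of variables, as in [15].

Choose $\kappa$ with $p\theta<\kappa<\min(\theta,\delta,1/2)$, and then $\nu>0$ with $4\nu<\kappa/\theta-p$. Set
$$\ell=N^\nu,\qquad R=\theta^{-1}\ln N-R_0,\qquad K=\lfloor e^{\theta R}\rfloor,\qquad\tau=\ell^2e^{-\kappa R},$$
where $R_0$ is a large constant. Then $\tau\ell^2\ln N=o(N^{-p})$. Throughout, $N$ is large.

For each gas, with its own $c_0$, use the variable $t=\theta^{-1}\ln(c_0N_b)-\ln\lambda$, and let $n_b(t)=N_b\,\mu_b([\lambda,\infty))$. All powers of $\lambda_i$ in (4) cancel. Apart from $Q$, the density becomes proportional to
$$\exp\Big[\beta\sum_{i<j}g(t_i-t_j)-\beta\sum_i\int g(t_i-t)\,dn_b(t)\Big],\qquad g(t)=\ln\Big|2\sinh\frac t2\Big| .$$
The source of monotonicity is the positivity of
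$$J(t)=-g''(t)=\frac1{4\sinh^2(t/2)} .$$

We now define the displacement. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ below $-1$ and $\chi=1$ above $0$. Put
$$h(s)=e^{\kappa s}\chi(s)\chi(R+2-s),\qquad\mathcal Lh(\sigma)={\rm PV}\!\int g'(\sigma-s)h'(s)\,ds .$$
Since $\int h'=0$, we may replace $g'(\sigma-s)$ by $g'(\sigma-s)+\frac12=(1-e^{s-\sigma})^{-1}$. Using ${\rm PV}\int_0^\infty x^{\kappa-1}dx/(1-x)=\pi\cot\pi\kappa$, we find for $0<\sigma<R+2$
$$\mathcal Lh(\sigma)=\pi\kappa\cot(\pi\kappa)\,e^{\kappa\sigma}+\int J(\sigma-s)\big(e^{\kappa s}-h(s)\big)ds\ \ge\ c\,e^{\kappa\sigma}. \tag{16}$$
This is where $\kappa<1/2$ enters. For $\sigma\le0$, the same kernel gives $|\mathcal Lh(\sigma)|\le Ce^\sigma$.

Next we change variables, $t_j=\Psi_b(\sigma_j)$, so that the backgrounds become
$$\hat n_b(s)\equiv n_b(\Psi_b(s))=e^{\theta s}-b\,\tau h(s),\qquad s\le R+3. \tag{17}$$
By (2), $\theta^{-1}\ln n_b(t)=t+O(e^{-\delta R_0}e^{\delta(t-R)})$ for $t\le R+5$, together with three derivatives. Since $\kappa<\theta$, the function $e^{-\theta s}h(s)$ has three bounded derivatives, and it vanishes below $-1$. So (17) can be solved for $s\le R+4$. We multiply the resulting $\Psi_b(s)-s$ by $\chi(R+3-s)$ and extend it by zero. For large $R_0$, the function $\psi=\Psi_b-s$ then satisfies $|\psi|,|\psi'|\le1/4$ on $\mathbb R$, and
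$$\sum_{k=0}^3|\psi^{(k)}(s)|\le C\varepsilon(s),\qquad\varepsilon(s)=e^{\kappa(s-R)}+\tau\min(1,e^{\kappa s}). \tag{18}$$
Note that $\varepsilon(s)\le e^{\kappa|s-\sigma|}\varepsilon(\sigma)$.

The change of variables adds to the interaction the term
$$q(\sigma,s)=g(\Psi_b(\sigma)-\Psi_b(s))-g(\sigma-s).$$
It obeys
$$|\partial_\sigma\partial_sq|\le C\varepsilon(\sigma)\,e^{-(1-\kappa)|\sigma-s|}. \tag{19}$$
Indeed, for $|\sigma-s|\ge1$ the mixed derivative is $\Psi_b'(\sigma)\Psi_b'(s)J(\Psi_b(\sigma)-\Psi_b(s))-J(\sigma-s)$, and $|J|+|J'|\le Ce^{-|t|}$ for $|t|\ge1/2$. For $|\sigma-s|\le1$, write $g$ as $\ln|t|$ plus a smooth function. The logarithm contributes $\ln\big(1+\int_0^1\psi'(s+x(\sigma-s))dx\big)$ to $q$. The mixed derivatives of both contributions are bounded by (18).

We now condition each gas on the event
$$|\hat n_b(\sigma_j)-j|\le\ell\qquad\text{for all }j. \tag{20}$$
By (5), this event fails with probability at most $e^{-N^c}$. On it, $D_b=\mathcal N_b-\hat n_b$ satisfies $|D_b|\le\ell+1$, where $\mathcal N_b(s)=\#\{j:\sigma_j\le s\}$. In each gas we also freeze the charges with $j>K$, at arbitrary positions compatible with (20).

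The first frozen charge $\sigma_{K+1}$ lies in $(R-1,R+1)$. Moreover,
$$\tau h(s)\ge e^{-\kappa}\ell^2>2\ell+2,\qquad R-1\le s\le R+2. \tag{21}$$
By (17), (20) and (21), $\sigma_{K+1}$ is smaller in gas 0 than in gas 1.

The first $K$ charges have a conditional density $f_b$. It is positive on the convex set $\Omega_b$ defined by (20) and $\sigma_1<\dots<\sigma_{K+1}$. The function $Q$ plays no role on $\Omega_b$, because all large $\lambda$ belong to the support of $\mu_b$.

Since $\partial_\sigma q(\sigma,s)$ equals $\Psi_b''/(2\Psi_b')$ on the diagonal, the force on the charge $i$ located at $\sigma_i=\sigma$ is
$$\frac1\beta\,\partial_i\ln f_b={\rm PV}\!\int g'(\sigma-s)\,dD_b(s)+\int\partial_\sigma q\,dD_b(s)+\Big(\frac1\beta-\frac12\Big)\frac{\Psi_b''(\sigma)}{\Psi_b'(\sigma)}. \tag{22}$$
The principal value omits the charge itself. By (18), (19) and an integration by parts, the last two terms are $O(\ell\,\varepsilon(\sigma))$.

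Take configurations $a\in\Omega_0$ and $a'\in\Omega_1$ with $a\le a'$ and $a_i=a'_i=\sigma$. Define
$$E=D_0-D_1+\tau h .$$
By (17), $E=\mathcal N_0-\mathcal N_1$ for $s\le R+3$. Hence $E$ vanishes near $\sigma$. It is nonnegative for $s\le R-1$, because $a\le a'$. It is nonnegative on $[R-1,R+2]$ by (21). Everywhere else it is at least $-2\ell-2$.

The first term of (22) for gas 1, minus that for gas 0, is therefore
$$\tau\mathcal Lh(\sigma)+\int J(\sigma-s)E(s)\,ds\ \ge\ \tau\mathcal Lh(\sigma)-C\ell e^{\sigma-R}.$$
Since $\sigma<R+1$, the last term is again $O(\ell\,\varepsilon(\sigma))$. Now
$$\ell\,\varepsilon(\sigma)=\tau e^{\kappa\sigma}/\ell+\ell\tau\min(1,e^{\kappa\sigma}),$$
and for $\sigma>0$ the first part is absorbed by (16). For all $\sigma$ we conclude that
$$\partial_i\ln f_1(a')+\varphi'(\sigma)\ge\partial_i\ln f_0(a),\qquad\varphi(\sigma)=C\ell\tau\int_{-\infty}^\sigma\min(1,e^{\kappa s})\,ds. \tag{23}$$

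Let $\tilde f_1$ be the probability density proportional to $f_1\exp\sum_{j\le K}\varphi(\sigma_j)$. Two configurations in $\Omega_1$ have counting functions that differ by at most $2\ell+2$, and that agree beyond $R+1$. So the exponent varies over $\Omega_1$ by at most $(2\ell+2)\varphi(R+1)$, and
$$\tilde f_1\le e^{C\tau\ell^2\ln N}f_1. \tag{24}$$

The pair $f_0,\tilde f_1$ satisfies (15). It suffices to consider $a\in\Omega_0$ and $a'\in\Omega_1$. Set $d=a-a\wedge a'$. The segments
$$a\wedge a'+xd,\qquad a'+xd,\qquad0\le x\le1,$$
end at $a$ and at $a\vee a'$. They lie in $\Omega_0$ and $\Omega_1$, respectively. Indeed, $\wedge$ and $\vee$ preserve the ordering of the charges, the two values of $\sigma_{K+1}$ are ordered, and $a_j'\le s\le a_j$ implies $j-\ell\le\hat n_1(s)\le\hat n_0(s)\le j+\ell$. At equal $x$ the first point is below the second, and the two agree in every coordinate that moves. Integrating (23) along the segments gives (15).

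Thus $\tilde f_1$ dominates $f_0$, whatever the frozen charges. For $j\le K$ we have $\xi_j=e^{\theta\sigma_j}$ in gas 0, and $e^{\theta\sigma_j}\le e^{C\tau}\xi_j$ in gas 1. We use (24), average over the frozen charges and remove the conditioning (20). For increasing $A\subset(0,\infty)^k$ with $k\le K$, the result is
$$\mathbb P(\xi^{N_0}\in A)\le e^\epsilon\,\mathbb P(e^\epsilon\xi^{N_1}\in A)+e^{-N^c},\qquad\epsilon=o(N^{-p}). \tag{25}$$
The roles of the two gases can be exchanged.

Apply (25) repeatedly along the sizes $N,2N,4N,\dots$. The errors are summable, so (25) holds for all $N_0,N_1\ge N$, with a smaller $c$. Comparison with one gas of large fixed size shows that each $\ln\xi_j^N$ is tight. By (25), any two subsequential limits give the same probability to upper orthants, so they coincide. This remains true for two different admissible laws. Hence the limit exists and is universal.

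For an increasing set $A$ and any $x>0$, the closure of $A$ in $(0,\infty)^k$ lies in the interior of $e^{-x}A$. So we may pass to the limit in (25), at the cost of doubling $\epsilon$. This proves (6).

For (7), let $N'=\lceil k^{(a+1)/p}\rceil$ with $k$ large. If $N\le N'$, use (5) with $L$ a large multiple of $\ln k$. If $N>N'$, compare with the size $N'$ through (25) or (6), in both directions, using events of the form $\{\xi_k>s\}$. Here $\epsilon\le k^{-a-1}$, and (7) follows.

**5.** By universality, we may prove (iii) for any convenient admissible law. We take $Q=0$, the density $1/2$ on $(0,1)$, and $\mu([\lambda,\infty))=\lambda^{-\theta}/2$ for $\lambda\ge1$.

Put $X=(N/2)^{1/\theta}$ and $x=X/\lambda$, so that $x_1\to1/\Lambda_1$ in distribution. The background has the distribution function $n(x)=x^\theta$ for $x\le X$, and $n(x)\le2x^\theta$ everywhere. The gas becomes
$$\prod_{i<j}|x_i-x_j|^\beta\prod_ix_i^{\beta/2-1}e^{-\beta U(x_i)},\qquad U(x)=\int\ln\Big|1-\frac x{x'}\Big|\,dn(x'). \tag{26}$$
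Splitting the integral at $X$ and using $\theta<1$ gives $|U(x)|\le Cx^\theta$ for $x\le X/2$.

We first prove (8). Let $\Pi_N(s)=s^{-\beta/2}\,\mathbb P(x_1\le s)$. The density of $x_1$ is $x^{\beta/2-1}e^{-\beta U(x)}$ times a nonincreasing function, since the factor $\prod_{j\ge2}(x_j-x)_+^\beta$ decreases in $x$. Therefore
$$\Pi_N(s')\ge e^{-Cs^\theta}\,\Pi_N(s),\qquad s'\le s\le X/2 .$$
This inequality passes to $N=\infty$. Since $\Pi_\infty(s)>0$ for large $s$, it shows that $\Pi_\infty(s)$ has a limit in $(0,\infty]$ as $s\to0$. It remains to bound $\Pi_N$.

Let $k$ be the number of charges in $(0,2]$, and let $Y=1+\sum_{x_j>2}1/x_j$. Let $k_*$ be the largest index with $\xi_j^N<j/2$, or zero if there is none. For $j>k_*$ we have $x_j\ge(j/4)^{1/\theta}$, so $k,Y\le C+k_*$. By (7), all moments of $k$ and $Y$ are bounded uniformly in $N$.

In the unordered gas, condition one charge to lie in $(0,2]$ and fix all the others. On $I=[0,1/Y]$ its unnormalized density is within constant factors of $x^{\beta/2-1}|P(x)|^\beta$, where $P$ is a polynomial of degree $k-1$. Markov's inequality gives $\max_I|P'|\le2k^2Y\max_I|P|$. Hence $|P|\ge\frac12\max_I|P|$ on a subinterval of length $1/(4k^2Y)$.

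It follows that this charge lies below $s$ with probability at most $C(k^2Y)^{1+\beta/2}s^{\beta/2}$, the bound being trivial for $s>1/Y$. Summing over the charges gives
$$\Pi_N(s)\le C\,\big\langle k\,(k^2Y)^{1+\beta/2}\big\rangle\le C'.$$
This proves (8).

For (9) we need the probability that $(0,r)$ is empty. Here $s=r^\theta$ is the background charge in this interval, and we assume $2\le s\le N/2$. We sweep that charge out of the interval, replacing a unit charge at $x'<r$ by the harmonic measure
$$d\varpi_{x'}(x)=\frac{\sqrt{r-x'}\;dx}{\pi(x-x')\sqrt{x-r}},\qquad x>r .$$
Under $\varpi_{x'}$, the variable $\sqrt{x-r}$ is the modulus of a Cauchy variable of width $\sqrt{r-x'}$. It follows that $\int\ln|x-x''|\,d\varpi_{x'}(x'')=\ln|x-x'|+G(x,x')$. Here $G=0$ for $x\ge r$, while for $x<r$
$$G(x,x')=\ln\frac{\sqrt{r-x}+\sqrt{r-x'}}{|\sqrt{r-x}-\sqrt{r-x'}|}=\int_{\max(x,x')}^r\frac{dw}{\sqrt{(w-x)(w-x')}} .$$

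Let $\bar n$ be the swept background, and set $\gamma=\theta\,{\rm B}(\theta,\frac12)$. Up to a constant, the potential of $\bar n$ is $U+\Phi$, where $\Phi=0$ beyond $r$ and
$$\Phi(x)=\int_0^rG(x,x')\,dn(x')=\gamma\int_x^r\frac{w^{\theta-1/2}\,dw}{\sqrt{w-x}},\qquad\int\Phi\,dn=\frac{\gamma^2s^2}{2\theta}. \tag{27}$$
For $r=1$, the function $\Phi(x)-2\gamma\sqrt{1-x}$ is bounded. Its derivative is $\gamma(\theta-\frac12)\int_0^{1-x}(x+w)^{\theta-3/2}w^{-1/2}dw$, which has a fixed sign. By scaling, the total variation of $\Phi$ is $O(s)$.

For $0\le b\le1$, let $\mathbb P_b$ and $\langle\cdot\rangle_b$ refer to the gas (26) weighted by $e^{-b\beta\sum_i\Phi(x_i)}$. This is the gas with the background $(1-b)n+b\bar n$.

Section 3 applies to it uniformly in $b$ and $s$. Indeed, the swept charge has density at most
$$\min\Big(\frac{\gamma\,r^{\theta-1/2}}{\pi\sqrt{x-r}},\ \frac{s\sqrt r}{\pi(x-r)^{3/2}}\Big)\le\frac{N^C}{(x+X)\sqrt{x-r}} .$$
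In the variable $y=x/(x+X)$ the density is at most $N^C[(y-y_r)(1-y)]^{-1/2}$, with $y_r=r/(r+X)\le1/2$. So (a) holds with a fixed $H$, and (b) holds with $S=[0,1]$. From (5) we obtain
$$\Big\langle\sum_i\Phi(x_i)\Big\rangle_b=(1-b)\,\frac{\gamma^2s^2}{2\theta}+O(s\ln^2N). \tag{28}$$
Since $\sum_i\Phi(x_i)$ vanishes when $(0,r)$ is empty,
$$\ln\mathbb P_0(x_1>r)=-\beta\int_0^1\Big\langle\sum_i\Phi(x_i)\Big\rangle_b\,db+\ln\mathbb P_1(x_1>r). \tag{29}$$

For $b=1$ we may take $S=[y_r,1]$. Let $\pi_k$ be the $\mathbb P_1$-probability of exactly $k$ charges in $(0,r)$. Apply (14) to one of these charges. The ratio of the binomial factors is at most $N$, so $\pi_k\le N^C\pi_{k-1}$. By (5), the $\pi_k$ with $k\le C\ln^2N$ add up to at least $1/2$. Hence $\pi_0\ge e^{-C\ln^3N}$. With (28) and (29), this gives
$$\ln\mathbb P(\xi_1^N>s)=-\frac{\beta\gamma^2}{4\theta}\,s^2+O(s\ln^2N+\ln^3N). \tag{30}$$

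Finally, choose $N$ as a large fixed power of $s$, so that $\epsilon\le s^{-2}$ and $N^c\ge s^3$ in (6). Using (30) at the points $e^{\pm\epsilon}s$, we transfer it to $\xi_1^\infty$ with an error $O(s\ln^2s)$. Setting $s=t^{-\theta}$ gives (9).

**6.** The case relevant to the data analyzed in [2] is $\alpha=3/2$ with real entries, $\beta=1$. The top eigenvalues then live on the scale $(c_0N)^{4/3}$, with $c_0=2\sqrt2\,m^{3/4}/(3\pi)$. They approach their limit with any exponent $p<2/3$. The two tails are
$$\mathbb P(\Lambda_1>t)\sim K\,t^{-1/2},\qquad\ln\mathbb P(\Lambda_1<t)\sim-\frac3{16}\,{\rm B}\Big(\frac34,\frac12\Big)^2t^{-3/2}.$$

Extrapolating the density of (1) to this scale would give $t^{-3/4}$ for the first probability. For the real Coulomb gas, this underestimates the chance of an exceptionally large eigenvalue by a factor growing like $t^{1/4}$. In general, (8) shows that the exponent of the far tail is set by the symmetry class alone.

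Other constructions behave differently. A randomly rotated diagonal matrix with independent entries of law $\mu$ has the same limiting density [4], but its top eigenvalue follows the Fréchet law $\exp(-t^{-\alpha/2})$. Matrices with independent Lévy entries have a different density [16] and Poissonian extremes [17]. Poisson-like tails were also found for sums of invariant heavy-tailed matrices [5]. A fit of the density therefore cannot by itself calibrate the significance of a large eigenvalue.

The known cases provide two checks of (iii). For $\alpha=\beta=1$, the inverse of a square real Wishart matrix belongs to our class. Edelman's result [18] gives $\mathbb P(\xi_1^\infty>s)=\exp(-\pi^2s^2/8-\pi s/2)$, which agrees with both (8) and (9).

For $\alpha<1$ and $\beta=2$, Claeys, Krasovsky and Minakov [10] computed the probability of a large symmetric gap for the Freud weight, including the subleading logarithm. Their gas factorizes into two gases on the half-line. Their leading coefficient $\frac\alpha2{\rm B}(\frac\alpha2,\frac12)^2$ is indeed twice the one in (9).

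The Freud weight does not extend to $\alpha>1$. The potential in (26) tends to $\pi\cot(\pi\alpha/2)\,x^{\alpha/2}$, which changes sign at $\alpha=1$. Beyond that value the limiting weight grows at infinity and has no orthogonal polynomials. The comparison of section 4 does not depend on this sign.

**7.** We have shown that the algebraic equation for free Lévy covariances describes the Coulomb gas at finite size, up to $O(\ln^2N)$ eigenvalues anywhere in the spectrum. The largest eigenvalues converge at a power rate to a rigid process that depends only on the Lévy and Dyson indices. This establishes, for covariances, the microscopic tail universality anticipated in [6]. The top eigenvalue is not of Fréchet type, and its tails are given by (8) and (9). We have not computed the amplitude $K_{\alpha\beta}$, nor shown that the exponent $\min(1,1/\alpha)$ is optimal. Which matrix realization best describes the extremes of financial covariances remains an empirical question.
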